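\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{ques}[thm]{Question}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\p}{{\mathbb P}}
\newcommand{\oo}{{\mathcal O}}
\newcommand{\Def}{\operatorname{Def}}
\newcommand{\Spec}{\operatorname{Spec}}

\begin{document}

\title{Line arrangements and non-density of K\"ahler structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a compact complex manifold that is deformation equivalent to a projective manifold need not be a limit of K\"ahler manifolds. Examples exist in every bimeromorphic class of K\"ahler threefolds.
\end{abstract}

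\maketitle

Small deformations of a compact K\"ahler manifold are K\"ahler \cite{KS60}, but limits need not be. In Hironaka's family of threefolds over a disc, the central fiber is not K\"ahler, while all the others are projective \cite{Hir62}.

One expects such fibers to be rare. Demailly and P\u aun conjectured that if a smooth, proper family over an irreducible base has one K\"ahler fiber, then its very general fiber is K\"ahler \cite[Conj.5.1]{DP04}. Liu and Shen recently proved that the K\"ahler fibers of such a family are dense if the base is a connected manifold and all fibers are in Fujiki's class $\mathcal C$, that is, bimeromorphic to K\"ahler manifolds. The last assumption is automatic if a K\"ahler fiber has $c_1=0$ or $h^{2,0}=0$; see \cite[Thm.2, Cor.3 and Cor.8]{LS26}.

These statements do not cover a whole deformation class. Two manifolds are {\it deformation equivalent} if they are linked by a chain of smooth, proper families over connected bases, and such a chain can pass from one irreducible component of a Kuranishi space to another. So the following problem remains.

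\medskip

$\bullet$ Is every manifold that is deformation equivalent to a K\"ahler manifold a limit of K\"ahler manifolds?

\medskip

The answer is yes for surfaces, where being K\"ahler is a topological property \cite[IV.3.1]{BHPV}, and for complex tori \cite{Cat04}; see \cite[Thm.5]{LS26} for hyperk\"ahler manifolds. We show that in general it is no.

\begin{thm}\label{nodal.thm}
Let $Y$ be a compact K\"ahler manifold of dimension $3$. There is a smooth, proper morphism $X\to B$, where $B$ is a neighborhood of the origin in the curve $(st=0)\subset\C^2$, such that
\begin{enumerate}
\item every fiber is bimeromorphic to $Y$,
\item $X_{(s,0)}$ is K\"ahler for $s\neq 0$, and projective if $Y$ is, but
\item for $t\neq 0$, no sufficiently small deformation of $X_{(0,t)}$ is K\"ahler.
\end{enumerate}
\end{thm}

{\it Remarks.} (\ref{nodal.thm}.4) Part (3) is about all small deformations of $X_{(0,t)}$, not just those over $B$. Thus the Kuranishi space of $X_{(0,0)}$ has an open subset of K\"ahler fibers and an open subset of non-K\"ahler fibers, both with the origin in their closure.

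(\ref{nodal.thm}.5) For $Y=\p^3$ all fibers are Moishezon with $h^{2,0}=0$. So neither the Demailly--P\u aun conjecture nor \cite[Thm.2 and Cor.8]{LS26} extends to connected, reducible bases. The conjecture itself is not affected.

(\ref{nodal.thm}.6) There are rational examples in every dimension $n\geq 3$. Take $Y=\p^3$ and multiply by $\p^{n-3}$. The normal bundle of $X_{(0,t)}\times\{\mbox{point}\}$ has no $H^1$, so by \cite{Kod63} every small deformation of the product contains a small deformation of $X_{(0,t)}$.

\medskip

Theorem~\ref{nodal.thm} is a special case of the next result. It says that, up to smooth factors, any closed subset of any scheme over $\Q$ is the non-K\"ahler locus of a Kuranishi space. We write $\Def(\ )$ for the Kuranishi space, and use the same letter for a scheme over $\Q$ and for the associated complex space.

\begin{thm}\label{main.thm}
Let $Y$ be a compact K\"ahler manifold of dimension $3$, $T$ an affine scheme of finite type over $\Q$ and $W\subset T$ a closed subscheme. There is a Zariski open $S\subset T\times\A^N$ whose projection $\tau:S\to T$ is surjective, and a smooth, proper morphism $X\to S$, such that the following hold for every $s\in S$.
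\begin{enumerate}
\item There is a bimeromorphic morphism $X_s\to Y$.
\item $X_s$ is K\"ahler iff $\tau(s)\notin W$. In this case it is projective if $Y$ is.
\item There is a germ $M$ with smooth morphisms
$$
\Def(X_s)\longleftarrow M\longrightarrow \Def(Y)\times\bigl(T,\tau(s)\bigr),
$$
such that the non-K\"ahler locus of $\Def(X_s)$ and $\Def(Y)\times W$ have the same preimage in $M$.
\end{enumerate}
\end{thm}

{\it Idea of proof.} Two point blow-ups of $Y$ give two rational surfaces that meet along a curve $e$. We blow up an arrangement of lines on each of them, and then flop some curves. A K\"ahler class assigns a size to every exceptional divisor, and the curves in the fibers impose linear inequalities on the sizes. As in \cite{Hir62}, an extra inequality appears when two of the lines meet $e$ at the same point. We arrange that the inequalities are inconsistent exactly over $W$.

The points where these two lines meet $e$ are not blown up, so one would expect that a deformation can move them apart. It is the rest of the arrangement that prevents this. Its incidences survive in every deformation, and they encode the equations of $T$. This goes back to von~Staudt and Mn\"ev \cite{Mnev}; see \cite{Laf03, LV13} for scheme-theoretic versions. Vakil used it to realize all singularities on deformation spaces of projective varieties \cite{Vak06}. We need a version that also keeps track of the equations of $W$, and has no accidental incidences. It is proved in Sections~\ref{sec.eq}--\ref{sec.arr}. The threefolds are constructed in Section~\ref{sec.3fold} and the proofs are completed in Paragraph~\ref{main.pf}.

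\medskip

Positivity of line bundles can also be lost across a reducible base. Over an irreducible base, a line bundle that is ample on one fiber is big on every fiber, by semicontinuity. The following is proved in Section~\ref{sec.psef}.

\begin{thm}\label{psef.thm}
There is a smooth, projective family of rational $5$-folds over a connected base, and a line bundle on it that is ample on one fiber, but not pseudoeffective on another.
\end{thm}

All our examples are in class $\mathcal C$, and I do not know the answer to the next question. Class $\mathcal C$ is not open by \cite{Cam91, LP92}, and Theorem~\ref{psef.thm} shows that one cannot argue by simply transporting an ample class.

\begin{ques}
Is every manifold that is deformation equivalent to a compact K\"ahler manifold in class $\mathcal C$?
\end{ques}

\section{Equations with generic triples}\label{sec.eq}

Write $T=(g_1=\cdots=g_k=0)\subset \A^m$ and $W=(f_1=\cdots=f_r=0)\subset T$, where $r\geq 1$ and the $g_j, f_i$ are polynomials in $x_1,\dots,x_m$ with integer coefficients. Let $d\geq 1$ be a bound for their degrees.

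We break up these equations into single additions and multiplications. Since an incidence involves 3 lines, we want that no 3 of the intermediate values can tell one point of $T$ from another. The method---splitting each variable into many summands and adding auxiliary variables to the partial sums---is known in cryptography as masking; see \cite{ISW03}.

\begin{defn}
Functions on $T\times\A^n$ are called {\it independent} if their restrictions to $\{t\}\times\A^n$ are algebraically independent over $\C$ for every $t\in T(\C)$.
\end{defn}

\begin{prop}\label{eq.prop}
For some $n$, the ring $R:=\Q[T\times\A^n]$ has a finite subset $V\ni 0,\pm1$ with the following properties.
\begin{enumerate}
\item As a $\Q$-algebra, $R$ has a presentation with generators $[v]$ for $v\in V$, and relations $[0]=0$, $[1]=1$, $[u]+[v]=[w]$ whenever $u+v=w$, and $[u][v]=[w]$ whenever $uv=w$.
\item Any $3$ elements of $V$ are polynomials over $\Q$ in some set of independent functions.
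\item There are $3r$ distinct coordinates $\lambda_i,\mu_i,\nu_i$ on $\A^n$ such that, setting
$$
\sigma_i:=\lambda_i+\mu_i+\nu_i\quad\mbox{and}\quad w_i:=\sigma_i+f_i,
$$
we have $\lambda_i,-\mu_i,\nu_i,w_i\in V$. If $v\in V\setminus\{w_i\}$, then $v-\sigma_i$ is not identically $0$ on any $\{t\}\times\A^n$.
\end{enumerate}
\end{prop}

\begin{proof}
Write each $x_j$ as a sum of $12d+1$ new variables $y_{jq}$. This multiplies $T$ by an affine space; let $R_0$ be the resulting coordinate ring. Any $12d$ of the $y_{jq}$ are independent, since for each $j$ at least one summand of $x_j$ is left out. We put into $V$ the element $0$ and, with both signs, all monomials of degree $\leq d$ in the $y_{jq}$.

Let $h$ be a member of the list $g_1,\dots,g_k,f_1,\dots,f_r$. Write it as a sum $m_1+\cdots+m_L$ of such signed monomials, with repetitions allowed. Set $h_l:=m_1+\cdots+m_l$, so $h_0=0$. Take new variables $\rho_0,\dots,\rho_{L+2}$, different ones for each member of the list, and set $\rho_I:=\sum_{j\in I}\rho_j$. We put into $V$ all the $\pm\rho_j$ and
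$$
\begin{array}{ll}
\rho_0+\rho_1, & \\
h_l+\rho_{[l,l+2]} & \mbox{for } 0\leq l\leq L,\\
h_{l-1}+\rho_{[l-1,l+2]}\ \mbox{ and }\ h_{l}+\rho_{[l-1,l+2]} & \mbox{for } 1\leq l\leq L,\\
\rho_{L+1}+\rho_{L+2} & \mbox{if $h$ is one of the $g_j$.}
\end{array}
\eqno{(\ref{eq.prop}.4)}
$$
The ring $R$ is the polynomial ring over $R_0$ in all the $\rho$ variables.

Let $R'$ be the algebra presented in (1). One gets from $h_{l-1}+\rho_{[l-1,l+1]}$ to $h_l+\rho_{[l,l+2]}$ by adding $\rho_{l+2}$, then $m_l$ and then $-\rho_{l-1}$, and these steps stay inside $V$. By induction, every $[v]\in R'$ is given by the formula that defines $v$, evaluated at the $[y_{jq}]$ and $[\rho_j]$. If $h$ is one of the $g_j$, then $h_L=0$ in $R$, so the relations of $R'$ include
$$
[\rho_L]+[\rho_{L+1}+\rho_{L+2}]=[h_L+\rho_{[L,L+2]}].
$$
This says that $h$ vanishes at the $[y_{jq}]$. We get a surjection $R\to R'$ whose composite with the natural map $R'\to R$ is the identity. This proves (1).

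Every $v\in V$ is uniquely the sum of an element of $R_0$ and of $\pm\rho_I$ for some, possibly empty, set $I$ of $\rho$ variables. Call $\pm\rho_I$ the {\it mask} of $v$. If $|I|=1$ or $2$, then $v$ equals its mask. If $|I|\geq 2$, then $v=h_l+\rho_I$ for some $h$ and some $l$ with $I\subset[l-1,l+3]$.

Consider a minimal linear relation among the masks of at most 3 elements of $V$. Since the $\rho_I$ have coefficients $0$ or $1$, it comes from
$$
I=\emptyset,\quad I=I'\quad\mbox{or}\quad I=I'\sqcup I''.
$$
Form the same linear combination of the elements themselves. In the first case we get $0$ or a signed monomial. In the third case $|I|\leq 4$, so we may assume that $|I''|\leq 2$. Hence in the last two cases we get either $0$, or a difference $h_l-h_{l'}$ where the intervals $[l-1,l+3]$ and $[l'-1,l'+3]$ intersect. So the combination is always a sum of at most 4 signed monomials, and involves at most $4d$ of the $y_{jq}$.

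Given 3 elements of $V$, choose a maximal subset of them with linearly independent masks. By the above, all 3 are polynomials in the chosen ones and in at most $12d$ of the $y_{jq}$. These functions are independent: the $y_{jq}$ in question are, and for fixed values of all the $y_{jq}$, the chosen elements can be given arbitrary values by varying the $\rho_j$. This proves (2).

For (3) let $\lambda_i,\mu_i,\nu_i$ be the variables $\rho_L,\rho_{L+1},\rho_{L+2}$ that belong to $f_i$. Then $w_i$ is the only element of $V$ whose mask is $\sigma_i$.
\end{proof}

\section{Two arrangements of lines}\label{sec.arr}

\begin{say}[The arrangements]\label{arr.say}
For each $i=1,\dots,r$ take 7 more variables $z_{i1},\dots,z_{i7}$ and set $N:=n+7r$. We define two arrangements of lines in $\p^2$ over $T\times\A^N$, using affine coordinates $(\xi,\eta)$.

The arrangement $\mathcal L$ consists of the line at infinity, the lines
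$$
(\xi=v),\quad (\eta=v),\quad (\xi+\eta=v),\quad (\eta=v\xi)\qquad\mbox{for } v\in V,
$$
and the lines $A_i:=(\eta=z_{i1}\xi)$ and $C_i:=(\eta=z_{i2}\xi+z_{i3})$. The line $(\eta=w_i\xi)$ is denoted by $B_i$.

The arrangement $\mathcal L'$ consists of the line at infinity and of 7 lines for each $i$. These are $A'_i:=(\eta=z_{i1}\xi+z_{i4})$, the vertical lines $(\xi=z_{i5})$ and $(\xi=z_{i5}+z_{i7})$, and the sides of the quadrilateral whose consecutive vertices are
$$
(z_{i5},z_{i6})+z_{i7}\cdot q\quad\mbox{for}\quad q=(0,0),\ (1,\lambda_i),\ (0,\lambda_i+\mu_i),\ (1,\sigma_i).
$$
The sides have slopes $\lambda_i,-\mu_i,\nu_i$ and $\sigma_i$, and we write their equations in the form $\eta=(\mbox{slope})\cdot\xi+(\mbox{constant})$. The side with slope $\sigma_i$ is denoted by $B'_i$.

Let $S\subset T\times\A^N$ be the open set where none of the following vanish.
\begin{enumerate}
\item Those $2\times2$ and $3\times 3$ minors of the coefficient matrices of $\mathcal L$ and of $\mathcal L'$ that are not $0$ in $\Q[T\times\A^N]$.
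\item The differences $v-\sigma_i$ for $v\in V\setminus\{w_i\}$.
\end{enumerate}
A line of $\mathcal L$ involves at most one element of $V$, and the lines of $\mathcal L'$ involve only coordinates of $\A^N$. So, by (\ref{eq.prop}.2), each minor in (1) is a nonzero polynomial in independent functions. Together with (\ref{eq.prop}.3) this shows that $\tau:S\to T$ is surjective.

Over $S$, two lines of the same arrangement are either identical, and then we count them once, or they meet along a section. A third line either contains this section as a subscheme, or is disjoint from it. Reading the index $i$ modulo $r$, we also have the following at every point of $S$.
\begin{enumerate}\setcounter{enumi}{2}
\item No third line passes through $B_i\cap C_i$, $C_i\cap A_{i+1}$ or $A'_i\cap B'_i$. Indeed, $z_{i3}$ appears only in $C_i$, $z_{i4}$ appears only in $A'_i$, and these points are not at infinity.
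\item Among the lines of $\mathcal L$ through the origin and the lines of $\mathcal L'$, only $A_i$ and $A'_i$ have slope $z_{i1}$, and only $B_i$ and $B'_i$ can have slope $w_i$ or $\sigma_i$.
\item $B_i$ and $B'_i$ have the same slope iff $f_i=0$.
\end{enumerate}
\end{say}

\begin{lem}\label{real.lem}
Let $\Lambda$ be a local Artin $\C$-algebra and $s\in S$. Consider a deformation of $\mathcal L_s$ in $\p^2_\Lambda$ such that lines with a common point keep a common section. Then there are unique coordinates on $\p^2_\Lambda$, a homomorphism $R\to\Lambda$ and values $z_{i1},z_{i2},z_{i3}\in\Lambda$, for which the deformed lines are given by the equations of $\mathcal L$.
\end{lem}

\begin{proof}
There are unique coordinates in which the line at infinity, $(\xi=0)$, $(\eta=0)$ and $(\xi+\eta=1)$ keep their equations. Parallel lines stay parallel, and lines through the origin stay through the origin. So the 4 lines that belong to $v\in V$ become
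$$
(\xi=v_1),\quad(\eta=v_2),\quad(\xi+\eta=v_3),\quad(\eta=v_4\xi)\qquad\mbox{for some } v_j\in\Lambda.
$$
The incidences at $(v,0)$ and $(0,v)$ give that $v_1=v_3=v_2$. In particular $(\xi=1)$ keeps its equation, and then the incidence at $(1,v)$ gives that $v_4=v_2$. Let $\phi(v)$ be the common value; note that $\phi(0)=0$ and $\phi(1)=1$.

If $u+v=w$, then $(\xi=u)$, $(\eta=v)$ and $(\xi+\eta=w)$ have a common point, so $\phi(u)+\phi(v)=\phi(w)$. If $uv=w$, then $(\xi=u)$, $(\eta=w)$ and $(\eta=v\xi)$ have a common point, so $\phi(u)\phi(v)=\phi(w)$. By (\ref{eq.prop}.1), $\phi$ extends to $R$. The values of $z_{i1},z_{i2},z_{i3}$ are read off from $A_i$ and $C_i$.
\end{proof}

\section{The threefolds and their K\"ahler classes}\label{sec.3fold}

\begin{defn}\label{frame.defn}
A {\it framing} of $Y$ consists of the following choices. Pick $y\in Y$, let $Y_1\to Y$ be its blow-up, and identify the exceptional divisor with the plane of $\mathcal L$. Let $Y_2\to Y_1$ be the blow-up of the origin $o$ of this plane. Denote by $E\subset Y_2$ the birational transform of the first exceptional divisor, and by $E'$ the second one. The curve $e:=E\cap E'$ parametrizes the slopes of the lines through $o$. Finally identify $E'$ with the plane of $\mathcal L'$, such that $e$ is the line at infinity and the two notions of slope agree.
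\end{defn}

\begin{say}[Construction of $X\to S$]\label{constr.say}
Fix a framing. Let $\mathcal G$ be the set of curves in $Y_2\times S$ over $S$, consisting of the birational transforms in $E$ of the lines of $\mathcal L$, and of the lines of $\mathcal L'$ in $E'$. We keep the names of the lines; note that $e\in\mathcal G$. Curves of $\mathcal G$ that meet have distinct tangent directions. We {\it mark} all their intersection points, except for
$$
B_i\cap C_i,\quad C_i\cap A_{i+1},\quad A'_i\cap B'_i,\quad e\cap B_i\quad\mbox{and}\quad e\cap B'_i.
\eqno{(\ref{constr.say}.1)}
$$
By Paragraph~\ref{arr.say}, the marked points form disjoint sections, and each curve of $\mathcal G$ either contains such a section or is disjoint from it. The only incidence that depends on $s\in S$ is that the last two points in (\ref{constr.say}.1) coincide when $f_i=0$. The curves through the marked point $p_i:=e\cap A_i$ are $e,A_i$ and $A'_i$.

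{\it Step 1.} Blow up the marked points.

{\it Step 2.} Blow up the birational transforms of the curves of $\mathcal G$, one at a time. Start with $e$, continue with all the $B_i$ and $B'_i$, then the $C_i$, then the $A_i$ and $A'_i$, and end with the remaining curves.

Blowing up $e$ separates $E$ from $E'$, hence $B_i$ from $B'_i$. Thus each center meets the earlier centers along disjoint sections only, so it lifts isomorphically through the earlier blow-ups. Therefore all centers are smooth over $S$, and we get a smooth, proper family whose construction commutes with base change.

{\it Step 3.} The fiber over $p_i$ is now $\p^2$ blown up at 3 non-collinear points. Each of the 3 lines through 2 of these points has normal bundle $\oo(-1)^{2}$ in the threefold. Flop these $3r$ curves.

Near $p_i$ there are relative local coordinates in which $e,A_i,A'_i$ are the coordinate axes. So the family is locally a product there, and the flops can be done over $S$. The result is $X\to S$. Its fibers come with bimeromorphic morphisms $\pi:X_s\to Y_2$.
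\end{say}

\begin{say}[The fibers of $\pi$]\label{fibers.say}
Let $G_p$ and $G_\Gamma$ be the $\pi$-exceptional prime divisors that belong to a marked point $p$ and to $\Gamma\in\mathcal G$. Their classes, together with $\pi^*H^2(Y_2,\R)$, span $H^2(X_s,\R)$. We compute the degrees of
$$
D:=-\textstyle\sum_p a(p)G_p-\sum_\Gamma b(\Gamma)G_\Gamma
$$
on the positive dimensional fibers of $\pi$.
\begin{enumerate}
\item Over a point that lies on a single curve $\Gamma$, the fiber is a rational curve of degree $b(\Gamma)$.
\item Over an unmarked point that lies on exactly two curves $\Gamma,\Gamma'$, where $\Gamma$ is blown up first, the fiber has 2 components. Their degrees are $b(\Gamma')$ and $b(\Gamma)-b(\Gamma')$.
\item If $f_i(s)=0$, then $e,B_i,B'_i$ have a common point. After $e$ is blown up, $B_i$ and $B'_i$ meet the fiber over it at distinct points. We get 3 components, of degrees $b(B_i)$, $b(B'_i)$ and $b(e)-b(B_i)-b(B'_i)$.
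\item Over a marked point $p$ other than the $p_i$, the fiber is $\p^2$ blown up at one point for each $\Gamma\ni p$. The restriction of $D$ is $a(p)\ell-\sum_{\Gamma\ni p} b(\Gamma)\ell_\Gamma$, where $\ell$ is the class of a line and the $\ell_\Gamma$ are the exceptional curves. It is ample if the $b(\Gamma)$ are positive and $a(p)>\sum_{\Gamma\ni p} b(\Gamma)$.
\item Over $p_i$ the same formula holds before Step~3. The flops contract 3 curves on this surface, turning it into a plane whose lines are the former conics through the 3 points. These have degree $2a(p_i)-b(e)-b(A_i)-b(A'_i)$. The other components of the fiber are the 3 flopped curves. They have degrees $b(\Gamma)+b(\Gamma')-a(p_i)$, for the 3 pairs $\{\Gamma,\Gamma'\}\subset\{e,A_i,A'_i\}$.
\end{enumerate}
\end{say}

\begin{prop}\label{kahler.prop}
If $\tau(s)\in W$, then $X_s$ is not K\"ahler. If $\tau(s)\notin W$, then $\pi:X_s\to Y_2$ is projective.
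\end{prop}

\begin{proof}
Assume that all the $f_i$ vanish at $s$, and that $\pi^*\alpha+D$ is a K\"ahler class. Then all degrees in Paragraph~\ref{fibers.say} are positive. By (\ref{fibers.say}.5),
$$
b(e)+b(A_i)+b(A'_i)<2a(p_i)<2b(A_i)+2b(A'_i),
$$
so $b(e)<b(A_i)+b(A'_i)$. Combining this with (\ref{fibers.say}.3), and with (\ref{fibers.say}.2) at $A'_i\cap B'_i$, gives that
$$
b(B_i)+b(B'_i)<b(e)<b(A_i)+b(A'_i)<b(A_i)+b(B'_i).
$$
Using (\ref{fibers.say}.2) at the two unmarked intersection points on $C_i$, we conclude that
$$
b(A_{i+1})<b(C_i)<b(B_i)<b(A_i)
$$
for every $i$ modulo $r$. This is impossible.

Conversely, assume that one of the $f_i$ does not vanish at $s$. After a cyclic renumbering it is $f_r$. For a rational $0<\epsilon\ll1$ set
$$
b(A_i)=\tfrac12-5i\epsilon,\quad
b(A'_i)=\tfrac12+(5i+1)\epsilon,\quad
b(B'_i)=\tfrac12+(5i+2)\epsilon
$$
for $1\leq i\leq r$, and
$$
b(B_i)=\tfrac12-(5i+3)\epsilon,\quad
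b(C_i)=\tfrac12-(5i+4)\epsilon
$$
for $1\leq i<r$. Set $b(B_r)=\frac12$, $b(C_r)=\frac12-\epsilon$ and $b(\Gamma)=1$ for all other curves, including $e$.

The degrees in (\ref{fibers.say}.1--2) are positive. Case (\ref{fibers.say}.3) can occur only for $i<r$, and then $b(B_i)+b(B'_i)=1-\epsilon$. Since $b(A_i)+b(A'_i)=1+\epsilon$, the degrees in (\ref{fibers.say}.5) are positive for $a(p_i):=1+\frac34\epsilon$. Choose the other $a(p)$ large. Then $D$ is ample on every fiber of $\pi$, hence $\pi$-ample.
\end{proof}

\section{Deformations of the threefolds}\label{sec.def}

We show that $X_s$ has no deformations besides those that come from the construction. Two standard facts are needed.

\begin{say}[Blow-ups and flops]\label{std.say}
Let $q:Z'\to Z$ be the blow-up of a compact complex manifold along a submanifold $\Sigma$ of codimension $\geq 2$. Then $R^jq_*T_{Z'}=0$ for $j>0$, and $q_*T_{Z'}$ is the sheaf of vector fields that are tangent to $\Sigma$. So, over Artin rings, blowing up is an equivalence between the deformations of the pair $(Z,\Sigma)$ and the deformations of $Z'$; see \cite{Hor76}.

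A smooth, rational curve with normal bundle $\oo(-1)^2$ extends uniquely to every deformation of the ambient threefold. Applying the above to the common blow-up of the two sides of its flop, we see that flopping is also an equivalence on deformations.
\end{say}

Let $F\to\Def(Y)$ be the space of framings of the fibers of the Kuranishi family of $Y$. It is smooth over $\Def(Y)$. Paragraph~\ref{constr.say} applies to these framed threefolds, and gives a smooth, proper family $\mathbf X\to F\times S$. Let $0\in F$ be the chosen framing of $Y$.

\begin{prop}\label{versal.prop}
For every $s\in S$, the family $\mathbf X$ induces a smooth morphism $\bigl(F\times S,(0,s)\bigr)\to\Def(X_s)$.
\end{prop}

\begin{proof}
We check that $\mathbf X$ is formally versal. Let $\Lambda\to\Lambda_0$ be a surjection of local Artin $\C$-algebras, $\phi_0:\Spec\Lambda_0\to F\times S$ a morphism with image $(0,s)$, and $\mathcal X$ an extension of $\phi_0^*\mathbf X$ to $\Lambda$. We need an extension of $\phi_0$ that induces $\mathcal X$.

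Using Paragraph~\ref{std.say}, undo the flops and then the blow-ups. We get deformations $\mathcal Y_2\to\mathcal Y_1\to\mathcal Y$ over $\Lambda$ and deformations of all the centers, which extend the given ones over $\Lambda_0$. The deformed curves map to $\mathcal Y_2$ by closed embeddings, since this holds on the central fiber. They are determined by their images, because the blow-ups are isomorphisms at their general points.

If a curve of $\mathcal G$ passes through a marked point, then its transform meets the exceptional divisor of the point transversally. The deformations of the two thus meet along a section. Hence the deformed curve contains the deformed point. The same applies to $o\in Y_1$ and to the lines through it.

Let $\mathcal P\subset\mathcal Y_1$ be the exceptional divisor. The line bundle $\oo(\mathcal P)$ has degree $-1$ on a deformation of a line of $\mathcal L_s$, so it has no nonzero sections there. Thus the deformed curve lies in $\mathcal P\cong\p^2_\Lambda$ and is a line. In particular, the deformation of $o$ lies in $\mathcal P$. A point on 3 or more lines of $\mathcal L_s$ is either $o$ or a marked point, by (\ref{arr.say}.3). So Lemma~\ref{real.lem} applies, and gives coordinates on $\mathcal P$, a homomorphism $R\to\Lambda$ and values of $z_{i1},z_{i2},z_{i3}$. By uniqueness, these extend the ones given by $\phi_0$.

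Let $\mathcal E,\mathcal E'\subset\mathcal Y_2$ be the resulting deformations of $E,E'$. As before, the deformations of the lines of $\mathcal L'_s$ are lines in $\mathcal E'$. A marked point on $e$ also lies on the transform of a line through $o$. So its deformation is the point of $\mathcal E\cap\mathcal E'$ given by the slope of the deformed line. Using the slopes $0$ and $\infty$, we see that the deformation of $e$ is $\mathcal E\cap\mathcal E'$.

Extend the coordinates on $\mathcal E'$ from $\Lambda_0$ to $\Lambda$ as in Definition~\ref{frame.defn}. By what we just proved, the vertical lines of $\mathcal L'$ stay vertical, $A'_i$ has slope $z_{i1}$, and the first 3 sides of the $i$th quadrilateral have slopes $\lambda_i,-\mu_i,\nu_i\in\Lambda$. We read off $z_{i4}$ from $A'_i$, $z_{i5}$ and $z_{i7}$ from the vertical lines, and $z_{i6}$ from the first vertex. The vertices are marked points on the vertical lines. So the other 3 vertices, and hence all 4 sides, are given by the formulas of Paragraph~\ref{arr.say}.

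We have obtained a framing of $\mathcal Y$ and a morphism $\Spec\Lambda\to S$ that give the same centers as $\mathcal X$. Since the Kuranishi family of $Y$ is versal, the framed $\mathcal Y$ is induced by a morphism $\Spec\Lambda\to F$ that extends the given one.
\end{proof}

\begin{say}[Proof of Theorems~\ref{main.thm} and~\ref{nodal.thm}]\label{main.pf}
Take $X\to S$ as in Paragraph~\ref{constr.say}; then (\ref{main.thm}.1) is clear. A compact manifold with a projective morphism to a K\"ahler (resp.\ projective) manifold is K\"ahler (resp.\ projective). So Proposition~\ref{kahler.prop} gives (\ref{main.thm}.2).

For (\ref{main.thm}.3) let $M$ be the germ of $F\times S$ at $(0,s)$. It is smooth over $\Def(Y)\times T$ by construction, and over $\Def(X_s)$ by Proposition~\ref{versal.prop}. Small deformations of $Y$ are K\"ahler, so (\ref{main.thm}.2) applies to them as well. Thus the non-K\"ahler fibers of $\mathbf X$ over $M$ are exactly those that lie over $W$.

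For Theorem~\ref{nodal.thm} let $T:=(st=0)\subset\A^2$ and $W:=(s=0)$. Choose $c\in\A^N$ such that $\bigl((0,0),c\bigr)\in S$, and restrict $X$ to $B:=S\cap(T\times\{c\})$. Parts (1) and (2) follow from (\ref{main.thm}.1--2). If $t\neq0$, then $W=T$ near $(0,t)$. Smooth morphisms are open, so by (\ref{main.thm}.3) the non-K\"ahler locus contains a neighborhood of the base point of $\Def(X_{(0,t)})$. \qed
\end{say}

\section{Ampleness and pseudoeffectivity}\label{sec.psef}

We first find a line bundle whose volume drops from one branch of a node to the other. Then we use up the difference by blowing up points. Projective bundles parametrize quotients.

\begin{say}[Proof of Theorem~\ref{psef.thm}]
On $\p^2$ set $Q:=T_{\p^2}(-1)$. Since $Q^*(1)\cong Q$, the Euler sequence and its dual give
$$
0\to\oo(-1)\to\oo^3\to Q\to0\quad\mbox{and}\quad 0\to Q\to\oo(1)^3\to\oo(2)\to0.
$$
Scale the first extension class by $s$ and the second by $t$. We get a family of vector bundles over $(st=0)$, which is $\oo(-1)\oplus Q\oplus\oo(2)$ at the origin. Let $H$ be the tautological class on its projectivization. The general fibers over the two branches are
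$$
Z_1:=\p\bigl(\oo^3\oplus\oo(2)\bigr)\quad\mbox{and}\quad Z_2:=\p\bigl(\oo(-1)\oplus\oo(1)^3\bigr).
$$
Set $n:=124\cdot100^5$. The space of $n$-tuples of distinct points that lie in the same fiber is connected. Blowing up these points gives a smooth, projective family over it. Let $\Delta$ be the sum of the exceptional divisors and set $\Theta:=199H-\Delta$.

On $Z_1$ the class $H$ is globally generated and $H^5=4$. So 5 general members of $|199H|$ meet transversally in $4\cdot199^5>n$ points. Their ideal is generated by sections of $199H$, hence the degree of $199H$ on a curve is at least the sum of its multiplicities at these points. If we blow up $n$ of them, we get a fiber on which $\Theta$ is nef.

Let $Z'_2\to Z_2$ be the blow-up of the section $\p(\oo(-1))$, with exceptional divisor $G$. Then $Z'_2$ is the projectivization of $\oo(1,1)\oplus\oo(-1,0)$ over $\p^2\times\p^2$, with tautological class $H$, and $G\sim H-\oo(1,1)$. Thus $P:=2H-G$ is the tautological class of $\oo(2,2)\oplus\oo(0,1)$. It is globally generated, $P^5=4+24+96=124$, and $P|_G$ is pulled back from $\p^2$.

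So 5 general members of $|100P|$ meet transversally in $n$ points, none of them on $G$. Blow up these points on $Z_2$. A general fiber $\gamma$ of the map to $\p^4$ given by the 5 members is a curve that is disjoint from $G$, and passes through each of the $n$ points with multiplicity 1. Hence $200H\cdot\gamma=100P\cdot\gamma=n$, and
$$
\Theta\cdot\gamma=\tfrac{199}{200}\,n-n<0.
$$
The curves $\gamma$ cover a dense open set, so pseudoeffective classes have nonnegative degree on them. Let $\Theta'$ be any relatively ample class on the family. For $j\gg1$ the class $j\Theta+\Theta'$ is ample on the first fiber and not pseudoeffective on the second. \qed
\end{say}

\end{document}
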